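\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\splits}{\mathit{splits}}
\newcommand{\buy}{\mathit{buy}}

\begin{document}
\title{The Approximability of Campaign Management\\ under the Copeland Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In shift bribery, a campaign manager pays voters to move a preferred candidate up their rankings, and wants this candidate to win at the least cost. The approximability of this problem is understood for scoring rules and for maximin. For the Copeland rule, the best known ratio has been $m$, the number of candidates. We show that the right exponent is $1/3$. We give a deterministic $O(m^{1/3}\log^2 m)$-approximation algorithm for arbitrary prices and weighted voters. Under the randomized Satisfiability Hypothesis, we prove that no polynomial-time algorithm achieves ratio $O(m^{1/3-\eps})$, even for unit prices and unweighted voters. Both bounds also hold for partial set multi-cover.
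\end{abstract}

\section{Introduction}

A campaign has limited money and must decide which voters to spend it on. Computational social choice studies this decision through bribery problems, introduced by Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{FHH}. Elkind, Faliszewski, and Slinko~\cite{EFS} proposed two variants in which small changes of opinion cost less than large ones. In \emph{swap bribery} one pays for exchanging adjacent candidates in a vote. In \emph{shift bribery} one pays only for moving the preferred candidate upwards.

Since shift bribery is NP-hard for many rules, Elkind and Faliszewski~\cite{EF} studied its approximability. For elections with $m$ candidates they obtained ratio $2$ for scoring rules, an asymptotically optimal ratio $O(\log m)$ for maximin, and ratio $m$ for Copeland. They asked for better algorithms or for proofs that none exist. Faliszewski, Manurangsi, and Sornat~\cite{FMS} answered the question for scoring rules with an approximation scheme. For Copeland they gave a reduction from densest $k$-subgraph, and derived subpolynomial lower bounds from the Exponential Time Hypothesis and its gap version. These hypotheses have since been refuted, while the older Satisfiability Hypothesis (SH) of Stearns and Hunt~\cite{SH} remains open; see~\cite{MIT}. Under SH, the reduction of~\cite{FMS} and the theorem of Manurangsi~\cite{Man} exclude ratio $2^{(\log|I|)^{1-\eps}}$ on instances $I$. To our knowledge, no sublinear ratio has been given for Copeland, and no ratio $m^{\Omega(1)}$ has been excluded under a standard worst-case assumption.

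Our main result closes this gap from both sides. We give an $O(m^{1/3}\log^2m)$-approximation algorithm for Copeland shift bribery with arbitrary prices and weights. We also prove that, under randomized SH, the exponent $1/3$ cannot be lowered, even if all voters have unit weight and every unit shift costs one.

Both proofs go through a covering problem: choose items of least total cost so as to satisfy at least $k$ out of $m$ covering constraints. With $0/1$ coefficients this is \emph{partial set multi-cover}, for which Ran, Zhang, Tang, and Du~\cite{RZTD} obtained ratio $O(\sqrt m\log m)$. We determine the optimal exponent for this problem as well. Our algorithm first ensures that the items of an optimal solution are useful to few of the constraints that remain expensive. It then repeatedly guesses one such item and works on the constraints that this item helps. Chlamt\'a\v{c}, Makarychev, and Vakilian~\cite{CMV} follow a similar plan for red-blue set cover. In our setting usefulness cannot be read off from degrees in a graph, and we measure it by dual certificates.

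The lower bound starts from an idea of Dinur and Manurangsi~\cite{DM}, who use assignments to large random subsets of a formula as the labels of a constraint satisfaction problem. There a solution has one label per subset. A briber, however, can buy many labels for a few subsets and ignore the rest. We therefore need an agreement theorem for arbitrary small collections of labels, which we prove by an entropy argument about random walks. The resulting elections have quasi-polynomially many voters in terms of $m$. Thus our lower bound concerns the ratio as a function of the number of candidates, as in~\cite{EF}, and is not polynomial in the input length.

The same elections give a lower bound for swap bribery with unit prices. We end with some open problems.

\section{Preliminaries}

Logarithms are binary. For a vector $a$ and a set $T$ of indices, we write $a(T)=\sum_{u\in T}a_u$.

\medskip\noindent\textbf{Elections.}\quad
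An election $E=(C,V)$ has $m$ candidates and $n$ voters. Voter $i$ has a strict linear order $\succ^i$ over $C$ and a positive integer weight $w_i$. In an unweighted election all weights are $1$. Let $N_E(r,r')$ be the total weight of the voters who rank $r$ above $r'$. The \emph{margin} of $r$ over $r'$ is $N_E(r,r')-N_E(r',r)$. Candidate $r$ \emph{defeats} $r'$ if this margin is positive and \emph{ties} with $r'$ if it is zero.

\medskip\noindent\textbf{The Copeland Rule.}\quad
Fix a rational $\alpha\in[0,1]$. The Copeland$^\alpha$ score of a candidate is the number of rivals it defeats plus $\alpha$ times the number it ties with. Every candidate with the highest score is a winner.

\medskip\noindent\textbf{The Shift Bribery Problem.}\quad
We use the model of~\cite{EFS,EF}.

\begin{definition}
An instance $I$ of \textsc{weighted} Copeland$^\alpha$-\textsc{shift-bribery} consists of an election, a preferred candidate $p$, and, for each voter $i$, a nondecreasing integer price function $\pi^i$ with $\pi^i(0)=0$. A \emph{shift-action} $(t_1,\dots,t_n)$ moves $p$ up by $t_i$ positions in vote $i$ and costs $\sum_i\pi^i(t_i)$. It is \emph{successful} if it makes $p$ a winner. We write $\opt(I)$ for the least cost of a successful shift-action.
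\end{definition}

Prices and weights are given in binary. We speak of \emph{unit prices} if $\pi^i(t)=t$ for all $i$ and all possible shifts $t$.

\medskip\noindent\textbf{Partial Covering.}\quad
The following problem underlies both of our bounds.

\begin{definition}
An instance of \textsc{partial-cover} consists of a set $U$ of items with positive integer costs $c_u$, an integer $k$, and $m$ constraints. Constraint $j$ has a nonnegative integer vector $A_j=(A_{ju})_{u\in U}$ and an integer demand $d_j$. A set $T\subseteq U$ \emph{satisfies} $j$ if $A_j(T)\ge d_j$. The goal is to minimize $c(T)$ over the sets $T$ that satisfy at least $k$ constraints.
\end{definition}

\noindent\textbf{The Satisfiability Hypothesis.}\quad
\emph{Randomized SH} states that there is no $\delta>0$ for which a bounded-error randomized algorithm decides the satisfiability of 3CNF formulas with $N$ clauses in time $2^{O(N^{1-\delta})}$~\cite{SH,MIT}. We also need the nearly linear PCP theorem, in the form stated in~\cite{DM,Man}.

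\begin{theorem}[Dinur~\cite{Din}]\label{thm:pcp}
There are constants $\gamma\in(0,1)$ and $\kappa\ge1$ and a polynomial-time algorithm that maps a 3CNF formula $\varphi$ with $N$ clauses to a 3CNF formula $\psi$ with $M\le N(\log N)^{O(1)}$ clauses, in which each variable occurs in at most $\kappa$ clauses. If $\varphi$ is satisfiable, so is $\psi$. Otherwise every assignment violates at least $\gamma M$ clauses of $\psi$.
\end{theorem}

\section{An Algorithm for Copeland}\label{sec:alg}

This section proves the upper bound.

\begin{theorem}\label{thm:alg}
For every rational $\alpha\in[0,1]$, there is a deterministic polynomial-time algorithm that, given an instance $I$ of \textsc{weighted} \emph{Copeland}$^\alpha$-\textsc{shift-bribery} with $m$ candidates, finds a successful shift-action of cost $O(m^{1/3}\log^2m)\cdot\opt(I)$.
\end{theorem}

The proof has three steps. We first build a subroutine for \textsc{partial-cover} that either makes a constraint cheap or supplies a dual certificate for it (Lemmas~\ref{lem:split} and~\ref{lem:list}). We then use this subroutine twice to approximate \textsc{partial-cover} (Proposition~\ref{prop:cover}). Finally, we reduce shift bribery to \textsc{partial-cover}.

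Fix an instance of \textsc{partial-cover} and set $\lambda=2\lceil\ln(5m)\rceil$. A \emph{certificate} for constraint $j$ is a nonnegative vector $a$ such that $a(T)\ge1$ whenever $T$ satisfies $j$. Convex combinations of certificates are certificates. If $F\subseteq U$ does not satisfy $j$, define
\[
a^{j,F}_u=\min\Big\{1,\frac{A_{ju}}{d_j-A_j(F)}\Big\}\ \text{ for }u\notin F,\qquad a^{j,F}_u=0\ \text{ for }u\in F.
\]
For every $T\subseteq U$,
\begin{equation}\label{eq:kc}
F\cup T\text{ satisfies }j\quad\Longleftrightarrow\quad a^{j,F}(T)\ge1 .
\end{equation}
In particular, $a^{j,F}$ is a certificate. These are the knapsack-cover inequalities of Carr et al.~\cite{CFLP}.

For $\theta>0$, a \emph{$\theta$-split} $\Sigma$ consists of a \emph{base} $R\subseteq U$, a partition of the constraints into \emph{easy} and \emph{hard} ones, and the following data:
\begin{itemize}
\item for each easy $j$, a set $R_j$ with $c(R_j)\le2\theta$ such that $R\cup R_j$ satisfies $j$;
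\item for each hard $j$, a certificate $a_j$ with $a_{ju}\le c_u/\theta$ for all $u$.
\end{itemize}
For a set $J$ of easy constraints, $\buy(\Sigma,J)=R\cup\bigcup_{j\in J}R_j$ satisfies all of $J$ and costs at most $c(R)+2\theta|J|$.

Our first lemma combines the primal-dual knapsack algorithm of Carnes and Shmoys~\cite{CS} with rounding in the style of Kolliopoulos and Young~\cite{KY}.

\begin{lemma}\label{lem:split}
Given a rational $\theta>0$ and a positive rational vector $x=(x_u)_{u\in U}$, we can compute in polynomial time a $\theta$-split with $c(R)\le3\,c\cdot x$ and with $a_j\cdot x\le\lambda$ for every hard $j$. The encoding length of the certificates is polynomial in that of the instance and $\theta$.
\end{lemma}

\begin{proof}
Let $F_0=\{u: x_u\ge1\}$. For each constraint $j$ separately, start with $F=F_0$, a vector $y=0$, and a number $\tau=0$. Repeat the following step while $F$ does not satisfy $j$ and $a^{j,F}\cdot x\le\lambda$. Increase $\tau$ at rate $1$ and $y$ at rate $a^{j,F}$ until $\tau=\theta$ or some $u\notin F$ has $y_u=c_u$. In the first case stop, and otherwise add one such $u$ to $F$. There are at most $|U|+1$ steps. Their lengths solve a triangular linear system whose coefficients do not involve $x$, which gives the bound on the encoding length.

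If $\tau$ reaches $\theta$, declare $j$ hard and put $a_j=y/\theta$. This is a convex combination of certificates whose inner products with $x$ are at most $\lambda$, and $y\le c$. Hence $a_j$ has the required properties.

Otherwise declare $j$ easy, let $F_j$ be the final set $F$, and put $R_j=F_j\setminus F_0$. Suppose $R_j\neq\emptyset$, and let $u^*$ be the last item added. The set $F_j\setminus\{u^*\}$ does not satisfy $j$, and it contains every $F$ used in a step. By~\eqref{eq:kc}, each such $F$ has $a^{j,F}(R_j\setminus\{u^*\})<1$, and so $a^{j,F}(R_j)<2$. Therefore $c(R_j)=y(R_j)\le2\tau\le2\theta$.

It remains to choose the base. Let $J$ be the set of easy $j$ that are not satisfied by $F_j$. For $j\in J$, the vector $b_j=a^{j,F_j}$ vanishes on $F_0$ and has $b_j\cdot x>\lambda$. Form $R'$ by including each $u\notin F_0$ independently with probability $x_u$, and let
\[
\Psi=\frac{c(R')}{2\,c\cdot x}+2\sum_{j\in J}\prod_{u\in R'}\Big(1-\frac{b_{ju}}2\Big).
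\]
Then $\mathbb E\Psi\le\frac12+2m\exp(-\lambda/2)<1$, so the method of conditional expectations finds a set $R'$ with $\Psi<1$. It has $c(R')\le2\,c\cdot x$. For $j\in J$, the product above is at least $1-b_j(R')/2$ and less than $1/2$. Thus $b_j(R')>1$, and $F_j\cup R'$ satisfies $j$ by~\eqref{eq:kc}. We take $R=F_0\cup R'$.
\end{proof}

We want certificates that are small on an optimal solution, which we do not know. The multiplicative weights method (see~\cite{AHK}) gives a short list that contains such certificates.

\begin{lemma}\label{lem:list}
Given rationals $\theta,\beta>0$ and nonnegative rational weights $\omega=(\omega_1,\dots,\omega_m)$, we can compute a list $\splits(\theta,\beta,\omega)$ of $\theta$-splits, each with $c(R)\le3\lambda\beta$, such that for every $T\subseteq U$ some split on the list has
\[
\sum_{j\text{ hard}}\omega_j\,a_j(T)\le\frac{2c(T)}{\beta}\sum_{j=1}^m\omega_j .
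\]
The running time is polynomial in the input length and $\beta/\theta$.
\end{lemma}

\begin{proof}
We may assume that $\sum_j\omega_j=1$. Start with $z_u=1$ for all $u$, and perform $L=\lceil3(\beta/\theta)\ln|U|\rceil+1$ rounds. In each round apply Lemma~\ref{lem:split} to the vector $x_u=\lambda\beta z_u/(c_u\,z(U))$, and add the split to the list. Its base costs at most $3\,c\cdot x=3\lambda\beta$. Then set
\[
G_u=\frac{\theta}{c_u}\sum_{j\text{ hard}}\omega_ja_{ju}\in[0,1]
\]
and multiply each $z_u$ by $1+G_u$. Before this update,
\[
\sum_u\frac{z_u}{z(U)}\,G_u=\frac{\theta}{\lambda\beta}\sum_{j\text{ hard}}\omega_j\,(a_j\cdot x)\le\frac\theta\beta .
\]
So at the end $z(U)\le|U|\exp(L\theta/\beta)$. Since $1+G_u\ge2^{G_u}$, the average of each $G_u$ over the rounds is at most
\[
\frac1{\ln2}\Big(\frac\theta\beta+\frac{\ln|U|}L\Big)\le\frac{2\theta}\beta .
\]
Multiplying by $c_u/\theta$ and summing over $u\in T$ shows that the required inequality holds on average over the list.
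\end{proof}

We can now carry out the second step.

\begin{proposition}\label{prop:cover}
\textsc{partial-cover} has a deterministic polynomial-time approximation algorithm with ratio $O(m^{1/3}\log^2 m)$ for $m\ge 2$ constraints.
\end{proposition}

\begin{figure}[t]
\begin{tabbing}
123\=123\=123\=123\=123\=\kill
\>\textbf{procedure} $\calA(k,B)$\\
\>\>Set $g=\lceil m^{1/3}\rceil$, $\theta=gB/k$, $\ell=\lceil g/16\rceil$, $\beta=64mB/(gk)$;\\
\>\>\textbf{for each} $\Sigma$ in $\splits(\theta,gB,(1,\dots,1))$, with certificates $a_j$, \textbf{do}\\
\>\>\>\textbf{if} $\Sigma$ has a set $J$ of $\lceil k/2\rceil$ easy constraints \textbf{then return} $\buy(\Sigma,J)$;\\
\>\>\>$X=\emptyset$;\\
\>\>\>\textbf{repeat}\\
\>\>\>\>let $H$ be the set of hard constraints of $\Sigma$ that $X$ does not satisfy;\\
\>\>\>\>for each item $u$, let $\omega^u_j=a_{ju}$ for $j\in H$ and $\omega^u_j=0$ for $j\notin H$;\\
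\>\>\>\>look for $u$ and $\Sigma'$ in $\splits(\theta,\beta,\omega^u)$ with a set $J\subseteq H$ of $\ell$ easy constraints;\\
\>\>\>\>\textbf{if} they exist \textbf{then} $X=X\cup\buy(\Sigma',J)$;\\
\>\>\>\>\textbf{if} $X$ satisfies at least $k/4$ constraints \textbf{then return} $X$;\\
\>\>\>\textbf{until} no such $u$ and $\Sigma'$ exist;\\
\>\>\textbf{fail}
\end{tabbing}
\caption{Procedure $\calA$.}\label{fig:A}
\end{figure}

\begin{proof}
Consider procedure $\calA$ in Figure~\ref{fig:A}. It runs in polynomial time, because $gB/\theta=k$ and $\beta/\theta=64m/g^2$. Any set that it returns satisfies at least $k/4$ constraints. Suppose that some $T^*$ with $c(T^*)\le B$ satisfies a set $S$ of $k\ge1$ constraints. We claim that $\calA$ then returns a set of cost $O(\lambda gB)$.

We first bound the cost. A set $\buy(\Sigma,J)$ returned before the inner loop costs at most $3\lambda gB+2gB$. If the inner loop is entered, some $j\in S$ is hard in $\Sigma$. Then $1\le a_j(T^*)\le B/\theta=k/g$. So the loop makes at most $\lceil k/(4\ell)\rceil\le5k/g$ purchases, of total cost at most
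\[
\frac{5k}{g}\,(3\lambda\beta+2\ell\theta)=\frac{960\lambda mB}{g^2}+10\ell B=O(\lambda gB).
\]

Next we show that $\calA$ does not fail. By Lemma~\ref{lem:list}, some $\Sigma$ in the outer loop has $\sum_{j\text{ hard}}a_j(T^*)\le2m/g$. Suppose that the inner loop is entered for this $\Sigma$, and consider any iteration. Fewer than $k/2$ constraints are easy, and fewer than $k/4$ are satisfied by $X$, so $|S\cap H|>k/4$. Put
\[
s_u=\sum_{j\in S\cap H}a_{ju},\qquad M_u=\sum_{j\in H}a_{ju}.
\]
Since each $a_j$ is a certificate,
\[
\sum_{u\in T^*}s_u\ge|S\cap H|>\frac k4\ge\sum_{u\in T^*}\Big(\frac{kc_u}{8B}+\frac{kgM_u}{16m}\Big).
\]
Hence some $u\in T^*$ has both $s_u>kc_u/(8B)$ and $s_u>kgM_u/(16m)$. By Lemma~\ref{lem:list}, some $\Sigma'$ in $\splits(\theta,\beta,\omega^u)$ has certificates $a'_j$ with
\[
\sum_{j\text{ hard in }\Sigma'}\omega^u_j\,a'_j(T^*)\le\frac{2BM_u}\beta=\frac{kgM_u}{32m}<\frac{s_u}2 .
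\]
Here $a'_j(T^*)\ge1$ whenever $j\in S$. So the constraints of $S\cap H$ that are easy in $\Sigma'$ have total $\omega^u$-weight greater than $s_u/2>kc_u/(16B)$. Each has weight at most $c_u/\theta=kc_u/(gB)$, so there are more than $g/16$ of them. Thus the search succeeds in every iteration, and the claim follows.

To solve the instance, try for $B$ all powers of two up to $2c(U)$. For each $B$, call $\calA$, keep the returned items, delete the constraints that they satisfy, lower $k$ by the number deleted, and repeat until $k\le0$ or a call fails. Output the cheapest complete solution. An optimal set remains feasible after each deletion, and each call reduces $k$ by at least a quarter. So when $B$ is between the optimum and twice the optimum, we finish after $O(\log m)$ calls at total cost $O(\lambda gB\log m)$.
\end{proof}

It remains to express shift bribery as a covering problem.

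\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $t_{i,-1}$ be the largest shift of price zero in vote $i$, and let $E_0$ be the election after these shifts. For $l\ge0$, let $t_{i,l}$ be the largest possible shift of price at most $2^l$. Create an item $(i,l)$ of cost $2^l$ for each $l\ge0$, up to the first $l$ for which $2^l$ is at least every price. This item \emph{contributes} $w_i$ against each rival that is originally more than $t_{i,l-1}$ and at most $t_{i,l}$ positions above $p$ in vote $i$, and $0$ against the others.

Let $W=\sum_iw_i$. Each rival $r$ has two constraints whose coefficients are the contributions against $r$. The \emph{tie constraint} has demand $\lceil W/2\rceil-N_{E_0}(p,r)$, and the \emph{win constraint} has demand $\lfloor W/2\rfloor+1-N_{E_0}(p,r)$.

A set $T$ of items gives a shift-action of cost at most $c(T)$: in vote $i$, shift by $t_{i,l}$ for the largest $l$ with $(i,l)\in T$, or by $t_{i,-1}$ if there is none. If $T$ satisfies the tie constraint of $r$, then $p$ at least ties with $r$ after this action. If $T$ satisfies the win constraint, then $p$ defeats $r$. Conversely, let $(t_1,\dots,t_n)$ be an optimal shift-action. Let $T^*$ consist of the items $(i,l)$ with $\pi^i(t_i)\ge1$ and $l\le\lceil\log\pi^i(t_i)\rceil$. Then $c(T^*)\le4\opt(I)$, and $T^*$ satisfies the constraints of all results that the optimal action achieves.

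Try all pairs $0\le k_2\le k_1<m$, and put $\sigma=\alpha k_1+(1-\alpha)k_2$. Shifts affect a rival's score only through its contest with $p$, and this score does not increase as the result for $p$ improves from a loss to a tie to a win. For each rival, find the weakest result that keeps its score at most $\sigma$. If there is none, skip the pair. If it is a tie or a win, call the corresponding constraint \emph{mandatory}.

Apply Proposition~\ref{prop:cover} three times: to satisfy $k_1$ tie constraints, to satisfy $k_2$ win constraints, and to satisfy all mandatory constraints. (Each instance can be padded to $m$ constraints with unsatisfiable ones.) Skip the pair if one of the instances is infeasible. The union of the three solutions gives $p$ a score of at least $\sigma$ and every rival a score of at most $\sigma$, so it yields a successful shift-action. We output the cheapest one found.

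Let $k_1$ and $k_2$ be the numbers of rivals that $p$ at least ties with and defeats, respectively, after the optimal action. For this pair $T^*$ is feasible for all three instances, which proves the ratio.
\end{proof}

The proof also covers a form of the ``bulk discounts'' proposed in~\cite{EF}. Suppose the voters are partitioned into audiences whose members need not have the same preferences. Each audience has a menu of campaigns, ordered by price, in which a later campaign shifts $p$ at least as far in every member's vote. We create items for audiences instead of voters, and let a contribution be the total weight of the members newly won over. The ratio is unchanged.

\section{Inapproximability of Shift Bribery}\label{sec:hard}

We now show that the exponent in Theorem~\ref{thm:alg} is optimal.

\begin{theorem}\label{thm:hard}
Assume randomized SH. For every $\eps>0$ and every rational $\alpha\in[0,1]$, no polynomial-time algorithm approximates \emph{Copeland}$^\alpha$-\textsc{shift-bribery} within a factor of $O(m^{1/3-\eps})$. This holds even for unit prices and an odd number $n\le2^{O(\log^6m)}$ of unweighted voters.
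\end{theorem}

Most of the work goes into the corresponding statement about covering. We say that a subfamily of an indexed family of sets \emph{$d$-covers} an element if at least $d$ of its members contain that element.

\begin{proposition}\label{prop:gap}
For every integer $d\ge3$ there are $\delta>0$ and a randomized algorithm with the following behavior. Given a 3CNF formula $\varphi$ with $N$ clauses, where $N$ is large, it runs in time $2^{O(N^{1-\delta})}$ and, with probability $1-o(1)$, outputs a prime $P\ge N$, a set $Y$ of size $P^3$, and a family of $2^{O(\log^6P)}$ subsets of $Y$, each of size at most $P$, such that for $k=\lceil P^2/2\rceil$:
\begin{enumerate}
\item if $\varphi$ is satisfiable, some $dP$ of the sets $d$-cover at least $k$ elements;
\item otherwise, every subfamily of at most $P^{2-2/d}$ sets $d$-covers fewer than $k$ elements.
\end{enumerate}
\end{proposition}

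We prove the proposition in three steps. We first construct sets over a very large universe of \emph{tokens}. We then show that, if $\varphi$ is unsatisfiable, the members of any small subfamily share few tokens (Lemma~\ref{lem:shared}). Finally, we hash the tokens into $Y$. Throughout, $d$ is fixed and $N\to\infty$.

\medskip\noindent\textbf{Parameters.}\quad
Apply Theorem~\ref{thm:pcp} to obtain $\psi$ with $M$ clauses. By taking disjoint copies we may assume $M\ge N$. Let $h=\lceil(3M)^{1/3}\rceil$, and let $\F$ be a field of prime order $q\in[2h,4h]$. Identify the variables of $\psi$ with distinct points of $\{0,\dots,h-1\}^3\subseteq\F^3$. We read the field value $1$ as true and all other values as false. Choose a prime $P$ between $2^{\lceil\sqrt q\rceil}$ and twice that number, and set
\[
D=P^{1/d},\qquad K=50d,\qquad s=d\,2^K,\qquad\eta=\frac{\gamma}{288\kappa}.
\]
Thus $K$, $s$, and $\eta$ are constants, and $D$ grows faster than any polynomial in $q$. Let $\rho$ be the power of $1/2$ with $q^{-1/(12s)}\le\rho<2q^{-1/(12s)}$.

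\medskip\noindent\textbf{Windows and Blocks.}\quad
A \emph{window} is an element of $\{1,\dots,d\}\times\Z_P$. For $a,b\in\Z_P$, the set $\{(j,a+jb):1\le j\le d\}$ is a \emph{block}. There are $P^2$ blocks. Each window lies in $P$ of them, and two distinct windows lie together in at most one.

For each window $i$, choose $A_i\subseteq\F$ by including each field element independently with probability $\rho$. Let $W_i$ be the set of points of $\F^3$ with at least one coordinate in $A_i$. A \emph{pattern} is a family of at least $\eta q$ pairwise disjoint nonempty subsets of $\F$, each of size at most three.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$, we have $|A_i|\le2\rho q$ for all $i$, and every pattern $\calD$ has a set $Z(\calD)$ of at most $sq$ windows with the following property. For every set $J$ of at most $s$ windows outside $Z(\calD)$, some member of $\calD$ is contained in $A_i$ for all $i\in J$.
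\end{lemma}

\begin{proof}
There are $2^{O(\sqrt q)}$ windows and $\rho q\ge q^{3/4}$, so the first claim follows from the Chernoff bound. Call a set $J$ of at most $s$ windows \emph{bad} for $\calD$ if no member of $\calD$ is contained in all $A_i$ with $i\in J$. A given $J$ is bad with probability at most $(1-\rho^{3s})^{\eta q}\le\exp(-\eta q^{3/4})$, and these events are independent for disjoint sets. There are at most $(q+1)^q$ patterns. So the probability that some pattern has $q$ pairwise disjoint bad sets is at most
\[
(q+1)^q(dP+1)^{sq}\exp(-\eta q^{7/4})=o(1).
\]
If this does not happen, let $Z(\calD)$ be the union of a maximal family of pairwise disjoint bad sets.
\end{proof}

The algorithm stops if some $A_i$ is too large. From now on we assume that the conclusion of Lemma~\ref{lem:random} holds.

\medskip\noindent\textbf{Labels and Tokens.}\quad
A \emph{label} is a pair $u=(i,f)$, where $i$ is a window and $f\colon W_i\to\F$ has two properties:
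\begin{itemize}
\item on each axis-parallel line contained in $W_i$, it is a polynomial of degree less than $h$;
\item it satisfies each clause of $\psi$ all of whose variables lie in $W_i$.
\end{itemize}
Since $|W_i|\le6\rho q^3$, the labels can be listed in time $2^{O(M^{1-1/(36s)}\log M)}$. This is $2^{O(N^{1-\delta})}$ for $\delta=1/(40s)$, and it is also $2^{O(q^3)}=2^{O(\log^6P)}$.

For a block $e$, let $W_e=\bigcap_{i\in e}W_i$. The label $(i,f)$ \emph{holds} the \emph{token} $(e,f|_{W_e})$ for each block $e$ containing $i$. So each label holds $P$ tokens. Labels $(i,f)$ and $(i',f')$ \emph{conflict} if $f$ and $f'$ differ at some point of $W_i\cap W_{i'}$. In particular, distinct labels with the same window conflict. The next lemma says that a conflict is visible from almost all windows.

\begin{lemma}\label{lem:conflict}
Any two conflicting labels $u,u'$ have a set $Z(u,u')=Z(u',u)$ of at most $sq$ windows, containing neither of their own windows, with the following property. For every set $J$ of at most $s$ windows outside $Z(u,u')$, the labels $u$ and $u'$ differ at a point that lies in $W_j$ for all $j\in J$.
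\end{lemma}

\begin{proof}
Let $u=(i,f)$ and $u'=(i',f')$ differ at $x$. Some coordinate of $x$ is in $A_i$, and some coordinate is in $A_{i'}$. Varying a coordinate other than these gives a line through $x$ that lies in $W_i\cap W_{i'}$. On this line $f$ and $f'$ are distinct polynomials of degree less than $h$, so they differ for at least $q/2$ values of the varying coordinate. These values, as singletons, form a pattern $\calD$. Put $Z(u,u')=Z(\calD)\setminus\{i,i'\}$, making one choice for each unordered pair. By Lemma~\ref{lem:random}, one of the values lies in $A_j$ for all $j\in J\setminus\{i,i'\}$. The corresponding point of the line is as required.
\end{proof}

We come to the central lemma. Its last part uses the near-transitivity of agreement, an idea of Raz and Safra~\cite{RS}.

\begin{lemma}\label{lem:shared}
Suppose that $\varphi$ is unsatisfiable, and let $T$ be a set of at most $P^2$ labels. Then at most $2D|T|$ tokens are held by two or more members of $T$.
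\end{lemma}

\begin{proof}
Suppose not. For each such token, choose two of its holders in $T$ and join them by an edge, \emph{tagged} with the block of the token. An edge is \emph{internal} if its ends have the same window, and \emph{external} otherwise. There are more than $D|T|$ edges of one of these kinds. Keep only these edges, and repeatedly delete vertices of degree less than $D$. We obtain a nonempty multigraph $G$ of minimum degree at least $D$. It has two properties.

\begin{itemize}
\item[(a)] If $z$ is not the window of a vertex $u$, then at most one edge at $u$ has $z$ in its tag. Indeed, at most one block contains both windows, and $u$ holds only one token for this block.
\item[(b)] If $u$ and $u'$ conflict, then every walk from $u$ to $u'$ with at most $2^K$ edges has a tag that meets $Z(u,u')$. Otherwise apply Lemma~\ref{lem:conflict} to the union of the tags, which has at most $s$ windows. We get a point at which $u$ and $u'$ differ and which lies in $W_e$ for every tag $e$. But the ends of each edge of the walk agree at this point.
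\end{itemize}

Let $X_0,X_1,\dots$ be the stationary random walk on $G$. That is, $X_0$ is chosen with probability proportional to its degree, and each step follows a uniformly random incident edge. We first show that for some $\ell\ge1$,
\begin{equation}\label{eq:agree}
\Pr[X_0\text{ and }X_{2\ell}\text{ conflict}]\le\tfrac1{10}.
\end{equation}

Let $H_t$ be the conditional entropy of $X_t$ given $X_0$. Since $0\le H_t\le2\log P$, some $\ell\in\{1,2,4,\dots,2^{K-1}\}$ has $H_{2\ell}-H_\ell\le(2/K)\log P$. Let $\Gamma$ be the walk from $X_0$ to $X_\ell$, including its edges. By the Markov property and stationarity, the conditional entropy of $X_{2\ell}$ given $\Gamma$ is $H_\ell$. So the mutual information of $\Gamma$ and $X_{2\ell}$, given $X_0$, is $H_{2\ell}-H_\ell$. Equivalently,
\[
\mathrm{KL}(\mathsf P\,\|\,\mathsf Q)=H_{2\ell}-H_\ell\le\frac2K\log P,
\]
where $\mathsf P$ is the law of $(\Gamma,X_{2\ell})$, and $\mathsf Q$ is the law obtained by resampling $X_{2\ell}$ independently of $\Gamma$ given $X_0$.

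Let $\mathcal B$ be the event that $X_0$ and $X_{2\ell}$ conflict and some tag of $\Gamma$ meets $Z=Z(X_0,X_{2\ell})$. Under $\mathsf Q$, once $X_0$ and $X_{2\ell}$ are fixed, $\Gamma$ is an ordinary random walk from $X_0$. Until a tag meets $Z$, the window of the current vertex is outside $Z$, because it is the window of $X_0$ or belongs to the preceding tag. By~(a), the next tag then meets $Z$ with probability at most $sq/D$. Hence $\mathsf Q(\mathcal B)\le\ell sq/D$. The data processing inequality gives
\[
\mathrm{KL}(\mathsf P\,\|\,\mathsf Q)\ge\mathsf P(\mathcal B)\log\frac{D}{\ell sq}-1.
\]
Therefore $\mathsf P(\mathcal B)\le2d/K+o(1)\le1/20$. The walk is reversible and $Z(\cdot,\cdot)$ is symmetric, so the same bound holds for the second half of the walk. By~(b), a conflict implies one of these two events. This proves~\eqref{eq:agree}.

Given $X_\ell$, the vertices $X_0$ and $X_{2\ell}$ are independent, and each is distributed as the end of an $\ell$-step walk from $X_\ell$. So there is a vertex whose $\ell$-step distribution $\nu$ has the following property: two independent samples from $\nu$ conflict with probability at most $1/10$.

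Suppose that the edges of $G$ are internal. Then adjacent vertices conflict, and by~(a) and~(b) they are joined by at most $sq$ edges. So every transition probability, and hence every value of $\nu$, is at most $sq/D=o(1)$. Two samples from $\nu$ have the same window and are distinct with probability $1-o(1)$. They then conflict, a contradiction.

Suppose that the edges are external. By~(a), a step from any vertex reaches a given window with probability at most $1/D$. So the labels belonging to any $sq$ windows have total $\nu$-mass at most $sq/D=o(1)$. Call a vertex \emph{good} if the labels that conflict with it have $\nu$-mass at most $1/3$. By Markov's inequality, the good vertices have mass at least $7/10$.

No two good vertices $u,u'$ conflict. If they did, the labels that conflict with neither would have mass at least $1/3$, so one of them would have a window $j\notin Z(u,u')$. By Lemma~\ref{lem:conflict}, $u$ and $u'$ differ at a point of $W_j$, and that label cannot agree with both there.

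Thus all good labels are restrictions of one function on $\F^3$. This function violates at least $\gamma M$ clauses. With each violated clause associate the set of first coordinates of its variables. A field element belongs to at most $\kappa h^2$ of these sets. Since $h^3\le24M$ and $q\le4h$, we can greedily choose at least $\gamma M/(3\kappa h^2)\ge\eta q$ pairwise disjoint ones. They form a pattern $\calD$. Some good label has a window $i\notin Z(\calD)$, and then $A_i$ contains a member of $\calD$. So $W_i$ contains all variables of a violated clause, contrary to the definition of a label.
\end{proof}

We now shrink the universe.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Map each token independently to a uniformly random element of a set $Y$ of size $P^3$. For each label, output the image of its $P$ tokens. The bounds on the running time and on the number of sets follow from those for the labels.

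Suppose that $\varphi$ is satisfiable. Extend a satisfying assignment of $\psi$ to a polynomial on $\F^3$ of degree less than $h$ in each coordinate. Its restrictions to the sets $W_i$ give $dP$ labels. Together they hold $P^2$ tokens, one for each block, and each token is held by $d$ of them. The expected number of pairs of these tokens with the same image is at most $P/2$. So with probability $1-o(1)$ they have at least $k$ distinct images, all of which are $d$-covered.

Suppose that $\varphi$ is unsatisfiable, and fix a set $T$ of at most $P^{2-2/d}$ labels. A $d$-covered element is either the image of a token held by two members of $T$, or the image of $d$ distinct tokens held by members of $T$. By Lemma~\ref{lem:shared}, there are at most $2P^{2-1/d}$ elements of the first kind. Put $k'=\lceil P^2/4\rceil$. The members of $T$ hold at most $P^{3-2/d}$ tokens, so the probability that there are $k'$ elements of the second kind is at most
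\[
\binom{P^3}{k'}\Big(\frac{P^{3-2/d}}{P^3}\Big)^{dk'}\le(11P)^{k'}P^{-2k'}\le2^{-k'}.
\]
There are $2^{O(q^3P^{2-2/d})}=2^{o(P^2)}$ choices of $T$. Hence, with probability $1-o(1)$, every such $T$ $d$-covers fewer than $2P^{2-1/d}+k'<k$ elements.
\end{proof}

To turn the sets into an election, we use McGarvey's construction~\cite{McG}. As in earlier reductions for unit prices~\cite{BCFNN,FMS}, filler candidates control the cost of shifts.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Proposition~\ref{prop:gap} with $d=\max\{3,\lceil1/\eps\rceil\}$, and let $\mu=P^3$. The candidates are $p$, a rival $r$, the elements of $Y$, and a set $Q=Q_1\cup Q_2$ of $2\mu$ fillers, with $|Q_1|=|Q_2|=\mu$. So $m=3\mu+2$. Fix $Q_0\subseteq Q$ of size $P$. Fix also a tournament on the candidates other than $p$ that is regular on $Y\cup Q$ (note that $3\mu$ is odd) and in which $r$ has exactly $2\mu+k-1$ outgoing arcs. In the votes below, a set stands for its members in any order.
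\begin{enumerate}
\item For each set $S$ of the family, there is a \emph{set vote}
\[
S\succ Q_0\succ p\succ Q\setminus Q_0\succ Y\setminus S\succ r,
\]
and a vote that is its exact reverse.
\item There are $2d$ votes $r\succ Y\succ Q_1\succ p\succ Q_2$, another $2d$ votes $r\succ Y\succ Q_2\succ p\succ Q_1$, and $2d+1$ votes that rank $p$ first.
\item For each arc $(x,y)$ of the tournament, let $O$ be an ordering of the candidates other than $x$, $y$, and $p$ in which the fillers come last. There are $\mu$ votes $x\succ y\succ O\succ p$ and $\mu$ votes $p\succ\overleftarrow{O}\succ x\succ y$, where $\overleftarrow{O}$ is the reverse of $O$.
\end{enumerate}

The number of voters is $2^{O(\log^6m)}$ and is odd, so there are no ties. The first group contributes nothing to any margin. The third contributes $2\mu$ to each arc of the tournament and nothing to the margins of $p$. So the contests not involving $p$ follow the tournament, with margins at least $2\mu-6d-1$. Candidate $p$ defeats every filler and loses to each member of $Y\cup\{r\}$ by margin $2d-1$. To reverse such a loss, $p$ must pass that candidate in $d$ votes. The score of $p$ is $2\mu$, the score of $r$ is $2\mu+k$, and every other score is at most $3\mu/2+2\le2\mu$.

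If $\varphi$ is satisfiable, move $p$ to the top of the $dP$ set votes given by Proposition~\ref{prop:gap}. This costs at most $2dP^2$ and gains $p$ at least $k$ points, so $p$ wins.

Suppose that $\varphi$ is unsatisfiable, and consider a shift-action of cost at most $P^{3-2/d}<\mu/2$. Outside the set votes, every member of $Y\cup\{r\}$ ranked above $p$ is separated from $p$ by at least $\mu$ fillers. So $p$ never passes $r$, and it passes members of $Y$ only in set votes. Each set vote in which it does so costs more than $P$, so there are at most $P^{2-2/d}$ such votes. Their sets $d$-cover fewer than $k$ elements. Thus $p$ gains fewer than $k$ points and stays behind $r$.

The ratio between the two cases is at least $P^{1-2/d}/(2d)$, whereas $m^{1/3-\eps}=O(P^{1-3/d})$. An algorithm as in the theorem would therefore decide $\varphi$ with bounded error in time $2^{O(N^{1-\delta})}$.
\end{proof}

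Proposition~\ref{prop:gap} also shows directly that the exponent in Proposition~\ref{prop:cover} is optimal.

\begin{corollary}
Under randomized SH, for every $\eps>0$, partial set multi-cover with $m$ elements has no polynomial-time $O(m^{1/3-\eps})$-approximation algorithm. This holds even if all costs are $1$ and all demands equal a constant that depends only on $\eps$.
\end{corollary}

\section{Inapproximability of Swap Bribery}

Copeland swap bribery with general prices cannot be approximated within any factor unless $\mathrm P=\mathrm{NP}$~\cite{EF}, but the proof depends on swaps that are free. Our elections give a lower bound when every swap of adjacent candidates costs one.

\begin{corollary}
Under randomized SH, for every $\eps>0$ and every rational $\alpha\in[0,1]$, no polynomial-time algorithm approximates the least number of adjacent swaps that make $p$ a \emph{Copeland}$^\alpha$ winner within a factor of $O(m^{1/3-\eps})$.
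\end{corollary}

\begin{proof}
Use the election from the proof of Theorem~\ref{thm:hard}. The satisfiable case is unchanged. In the other case, fewer than $\mu/2$ swaps cannot reverse a contest that does not involve $p$, since its margin exceeds $\mu$. If $p$ passes a candidate in some vote, then every candidate originally between them must be swapped with one of the two. So the lower bounds on the cost of passing remain valid, and more than $P^{3-2/d}$ swaps are needed.
\end{proof}

\section{Conclusions}

Under randomized SH, the optimal approximation exponent for Copeland shift bribery is $1/3$. It does not depend on the value of ties, and it is the same for unit prices as for arbitrary prices and weights. Together with~\cite{EF,FMS}, this places the three types of rules studied in~\cite{EF} at three different levels: an approximation scheme for scoring rules, a logarithmic ratio for maximin, and a cube-root ratio for Copeland.

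Several questions remain. We do not know whether a smaller exponent is possible when the number of voters is bounded by a fixed polynomial in $m$, or whether our lower bound follows from $\mathrm P\ne\mathrm{NP}$. For swap bribery with unit prices we have no matching algorithm. Finally, our treatment of bulk discounts needs disjoint audiences, and it would be useful to know how much overlap can be allowed.

\end{document}
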